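\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{exm}[lem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sign}{sign}

\title{Manifold clustering and order of contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of assigning each of $n$ points to the manifold it was sampled from, when the manifolds are unknown and may intersect. Existing guarantees for manifolds of equal dimension require them to meet at a positive angle. We show that no angle is needed, and that what matters is how the order of contact $q$ compares with the smoothness $\beta$. If $q<\beta$, the dimensions are at most $d$ and the noise is bounded by $\sigma$, then the minimax fraction of mislabelled points is of order $(\sigma+n^{-\beta/d})^{1/q}$, with no logarithmic factor. Without noise, all the labels can be recovered with probability tending to one if and only if $\beta>qd$. If contact of order $\beta$ or more is allowed, then the labels are not identifiable.

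The rate is attained by a polynomial-time procedure that fits polynomial patches to the data and links them through their derivatives. The same patches estimate unions of immersed manifolds of any smoothness, together with their tangent spaces and higher derivatives, at the optimal rates and with no condition on the reach.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be points of $\R^D$, each drawn from one of several unknown manifolds and perhaps perturbed by noise. The aim of \emph{multi-manifold clustering} is to group together the points that came from the same manifold. This is the nonlinear version of subspace clustering, and it arises in motion segmentation, in face recognition and in the analysis of galaxy surveys \citep[see][]{alz17}.

If the manifolds are disjoint then it is enough to link nearby points. If they cross, the usual remedy is to link nearby points only when their estimated tangent spaces are also similar. This remedy fails when two manifolds touch, since they then share both a point and a tangent space. In this paper we determine how accurately the points can be labelled, whether the manifolds cross or touch. Two informal examples indicate what to expect.

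\begin{exm} \label{exm:intro}
Consider the hypersurfaces $z=0$ and $z=y_1^q$ in $\R^{d+1}$, where $y$ ranges over a cube in $\R^d$ centred at the origin. They cross at a positive angle if $q=1$, and are tangent along their intersection if $q\geq2$. Neighbouring sample points are about $h=n^{-1/d}$ apart, so a surface known to have $\beta$ bounded derivatives can be interpolated between them with error about $h^\beta$. The origin of a point should therefore be in doubt only if $|y_1|^q\lesssim h^\beta$, and this affects a fraction $n^{-\beta/(qd)}$ of the sample.

This calculation presumes that we know which points to interpolate. When $\beta>q$ the doubtful strip is much narrower than $h$, so any neighbourhood large enough for a fit contains many points from the wrong surface.
\end{exm}

\begin{exm} \label{exm:swap}
The union of the two parabolas $z=\pm y^2$ is also the union of the two curves $z=\pm y|y|$. All four curves have bounded curvature, so if that is all we know then no amount of data will tell us which branch on the left continues which branch on the right. A bound on third derivatives rules out the second description. Smoothness therefore affects the identifiability of the clusters as well as the rate.
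\end{exm}

\subsection{Background and Prior Work}

Guarantees for intersecting manifolds of equal dimension have been obtained under angle conditions. \citet{acl11} use local linear approximations, and can resolve intersections of low dimension. \citet{alz17} treat two $C^2$ manifolds that meet at a positive angle, and show that a method based on local principal components errs only near the intersection. Their neighbourhood has width at least of order $(\log n/n)^{1/d}$, so it contains at least that fraction of the sample when the intersection has dimension $d-1$. \citet{cln25} obtain guarantees for a method based on paths of simplices, again for positive angles. \citet{ghl23} prove spectral convergence of an angle-constrained graph Laplacian when intersections are not tangential. Their rates were recently improved by \citet{cl26}, who also give minimax bounds for estimating the eigenpairs. Transversality is likewise assumed in the generative approach of \citet{mtl26}.

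For a single embedded manifold, noiseless estimation is well understood. The rate in Hausdorff distance is $(\log n/n)^{2/d}$ under a lower bound on the reach \citep{gpvw12,kz15}, and \citet{al19} obtain $(\log n/n)^{\beta/d}$ for smoother manifolds, with corresponding rates for tangent spaces and curvature. A positive reach excludes intersections.

The closest work to ours is that of \citet{ab24}, who consider mixtures of immersed $C^2$ manifolds with arbitrary intersections. They estimate the union of the $k$-dimensional pieces at the rate $(\log n/n)^{2/k}$, estimate its tangent spaces, and sort the points by dimension. They do not separate pieces of the same dimension, and point out that in their model this is not identifiable. To our knowledge, there has been no guarantee for separating tangent manifolds of equal dimension, and the optimal misclassification rate has not been known even for positive angles.

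We borrow several ideas. Working upwards through the dimensions, and bounding the number of sheets in a small ball, both come from \citet{ab24}. Local polynomial fits are used by \citet{al19}, and networks of polynomial pieces by \citet{ael10} for detection problems. \citet{tin23} resolves self-intersections by lifting the data to the tangent bundle, and our use of jets is a higher-order form of this. The discrete Remez inequality below is of the kind studied by \citet{yom11}.

\subsection{Contribution}

We find the minimax misclassification rate for every smoothness $\beta>1$, every order of contact $q<\beta$ and every sufficiently small noise level (Theorem \ref{thm:main}). The number of manifolds and their dimensions are unknown, and each may intersect itself. The result is new even for $q=1$ and $\beta=2$, where the noiseless rate is $n^{-2/d}$ rather than $(\log n/n)^{1/d}$. We also obtain the optimal rate near an individual configuration, and show that noiseless samples from distinct analytic manifolds can always be labelled without error, with probability tending to one.

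The main step is to show that a polynomial patch supported by a fine enough grid of sample points must agree with a single sheet to high order, even when those points come from several sheets. This needs no condition on how the sheets meet. As a consequence, the estimation rates of \citet{ab24} extend to every order of smoothness (Theorem \ref{thm:est}).

Section \ref{sec:models} sets up the model and states the main theorem. Section \ref{sec:patches} introduces the patches and applies them to estimation, and Section \ref{sec:cluster} gives the upper and lower bounds for clustering. Section \ref{sec:particular} considers particular configurations, and we close in Section \ref{sec:discuss}. The more technical proofs are collected in the Appendix.

\section{Models} \label{sec:models}

Fix integers $1\leq d<D$ and real numbers $\beta>1$ and $L\geq1$, and let $m=\lceil\beta\rceil-1$. Vectors, matrices and tensors all carry the Euclidean norm, and $B(x,s)$ is a closed ball. We write $\|g\|_\beta$ for the largest of the quantities $\sup\|D^jg\|$, $0\leq j\leq m$, and the H\"older constant of $D^mg$ with exponent $\beta-m$.

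\begin{dfn} \label{dfn:model}
A \emph{configuration} consists of a compact manifold $\M$ without boundary, whose connected components $\M_1,\dots,\M_K$ have dimensions between 1 and $d$, a $C^m$ immersion $\psi:\M\to\R^D$, and a probability measure $Q$ on $\M$. We give $\M$ the metric induced by $\psi$, and write $\M^k$ for the union of its $k$-dimensional components. The configuration belongs to $\cP(\beta,L)$ if the following hold.
\begin{enumerate}
\item[(i)] For each $p\in\M^k$ there is a chart $\chi_p$, from the open ball of radius $1/L$ in $\R^k$ onto a neighbourhood of $p$, such that $\chi_p(0)=p$ and
\[
\psi(\chi_p(v))=\psi(p)+O_p\,(v,g_p(v)).
\]
Here $O_p$ is an orthogonal matrix, $g_p(0)=0$, $Dg_p(0)=0$ and $\|g_p\|_\beta\leq L$.
\item[(ii)] The density of $Q$ with respect to volume lies between $1/L$ and $L$.
\end{enumerate}
\end{dfn}

These conditions concern one sheet at a time, and do not restrict intersections or self-intersections. The case $\beta=2$ is a bound on curvature. We fix a measurable choice of the frames $O_p$.

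The observations are
\[
X_i=\psi(Z_i)+\xi_i,\qquad i=1,\dots,n,
\]
where the pairs $(Z_i,\xi_i)$ are independent and identically distributed, $Z_i\sim Q$ and $|\xi_i|\leq\sigma$. The noise is otherwise arbitrary, and may depend on $Z_i$. Suprema over a class of configurations always include all such noise distributions.

Throughout, $c$ and $C$ are positive constants that may change from line to line. Unless we say otherwise they depend only on $D$, $\beta$, $L$ and a fixed exponent $A\geq\beta+1$, which controls probabilities of failure. All bounds hold for $n\geq n_0$ and $0\leq\sigma\leq\sigma_0$, where $n_0$ and $\sigma_0>0$ depend on the same quantities.

\subsection{Order of Contact}

For $p\in\M^k$ let $\Pi_p$ be the orthogonal projection onto the tangent space at $p$. Let $\gamma_p(x)=O_p(0,g_p(x'))$, where $x'$ consists of the first $k$ coordinates of $O_p^Tx$. The \emph{$j$-jet} at $p$ is
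\[
J_j(p)=\big(\psi(p),\,\Pi_p,\,D^2\gamma_p(0),\dots,D^j\gamma_p(0)\big),\qquad 0\leq j\leq m,
\]
which does not depend on the choice of $O_p$. Thus $J_0$ records position, $J_1$ adds the tangent space and $J_2$ adds the second fundamental form. The same definition applies to any $C^m$ surface in $\R^D$.

If a surface is the graph of $\gamma$ in some orthonormal coordinates, then by the inverse function theorem and the chain rule its $j$-jet above $y$ is a smooth function of $(y,\gamma(y),\dots,D^j\gamma(y))$. This function is Lipschitz wherever the derivatives are bounded. In particular $J_j$ is continuous on $\M$.

\begin{dfn}
Let $q<\beta$ be a positive integer. A configuration in $\cP(\beta,L)$ has \emph{contact of order at most $q$}, and belongs to $\cP_q(\beta,L)$, if
\[
|J_q(p)-J_q(p')|\geq 1/L
\]
whenever $p$ and $p'$ lie in different components of the same dimension.
\end{dfn}

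By compactness, this holds for large $L$ as soon as the $q$-jets of different components never coincide. For $q=1$ it asks that the tangent spaces differ wherever two components meet. The intersection need not be a manifold, and nothing is asked of components with different dimensions.

\subsection{Misclassification}

The true partition of $\{1,\dots,n\}$ groups the indices according to the component containing $Z_i$. For an estimated partition, let $\Err$ be the smallest fraction of indices that must be moved to obtain the true one. The following is our main result.

\begin{thm} \label{thm:main}
Let $q<\beta$ be a positive integer, and let $L$ be sufficiently large in terms of $D$ and $\beta$. Then
\[
c\,(\sigma+n^{-\beta/d})^{1/q}\;\leq\;\inf\sup_{\cP_q(\beta,L)}\E\Err\;\leq\;C\,(\sigma+n^{-\beta/d})^{1/q},
\]
where the infimum is over all clustering procedures. The upper bound holds for every $L\geq1$, and is attained in time polynomial in $n$ for fixed $D$, $\beta$ and $L$.

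If $\sigma=0$, there are procedures with $P(\Err=0)\to1$ uniformly over $\cP_q(\beta,L)$ if and only if $\beta>qd$.
\end{thm}

The proof is completed in Section \ref{sec:proofmain}. The requirement that jets differ at some order below $\beta$ cannot be dropped. To see this we use \emph{radial graphs}: the radial graph of a function $f$ on the unit sphere of $\R^{d+1}\subseteq\R^D$ is the image of $x\mapsto(1+f(x)/2)x$.

\begin{prop}
For $L$ sufficiently large, every procedure has $\sup_{\cP(\beta,L)}\E\Err\geq\frac14-o(1)$, even without noise.
\end{prop}

\begin{proof}
One configuration consists of the radial graphs of $\pm x_1^{m+1}$, and another of the radial graphs of $\pm\sign(x_1)x_1^{m+1}$. In both, let $Q$ be uniform on the two parameter spheres. These functions have Lipschitz $m$th derivatives, so both configurations belong to $\cP(\beta,L)$ for large $L$. They give the same distribution of $X_i$, with labels that agree where $x_1>0$ and are exchanged where $x_1<0$. The fraction of indices that must be moved to turn one partition into the other tends to $\frac12$, and the triangle inequality gives the result.
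\end{proof}

\section{Polynomial Patches} \label{sec:patches}

In this section we assume only that the configuration belongs to $\cP(\beta,L)$.

\subsection{Local Geometry}

We need three lemmas, which are proved in Appendix \ref{app:geom}. The first says that a small ball meets a bounded number of sheets.

\begin{lem} \label{lem:geom}
There are constants $r\in(0,1/L)$ and $N$, depending only on $D$, $\beta$ and $L$, with the following properties.
\begin{enumerate}
\item[(a)] Let $p\in\M^k$. On $B(0,r)$ we have $\|Dg_p\|\leq\frac14$, the measure $Q$ in the chart $\chi_p$ is comparable to Lebesgue measure, and
\[
|v-v'|\leq|\psi(\chi_p(v))-\psi(\chi_p(v'))|\leq2|v-v'|.
\]
For $s\leq r$, the intrinsic ball of radius $s$ about $p$ lies in $\chi_p(B(0,s))$ and has probability at least $cs^k$.
\item[(b)] For $x\in\R^D$ and $s\leq r/2$, the set $\psi^{-1}(B(x,s))$ is covered by at most $N$ sets $\chi_p(B(0,2s))$ with $\psi(p)\in B(x,s)$. Hence $Q\{p\in\M^k:\psi(p)\in B(x,s)\}\leq Cs^k$ for all $s>0$.
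\item[(c)] We have $K\leq N$, and for $s\leq r$ the set $\M^k$ is covered by at most $Cs^{-k}$ intrinsic balls of radius $s$.
\end{enumerate}
\end{lem}

The second converts bounds on a residual into bounds on jets.

\begin{lem} \label{lem:compare}
Let $\varphi$ and $\gamma$ be $C^m$ maps from open subsets of $\R^k$ into $\R^D$ and $\R^{D-k}$ respectively. Suppose that their derivatives of orders $1,\dots,m$ are bounded by $C_0$, and that $|D\varphi\,w|\geq|w|/2$ for all $w$. Given $x\in\R^D$ and an orthogonal matrix $O$, write
\[
(y(v),z(v))=O^T(\varphi(v)-x),\qquad F(v)=z(v)-\gamma(y(v)).
\]
If $j\leq m$ and $\|D^iF(v)\|\leq\varepsilon$ for $0\leq i\leq j$, then the $j$-jet of the surface $\varphi$ at $v$ is within $C\varepsilon$ of the $j$-jet of the surface $y\mapsto x+O(y,\gamma(y))$ at $y(v)$. Here $C$ also depends on $C_0$.
\end{lem}

The third says that a polynomial is controlled by its values on any fixed proportion of a fine grid.

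\begin{lem} \label{lem:remez}
For $b>0$ there are $\varepsilon_0>0$ and $C$, depending only on $b$, $k$ and $m$, such that the following holds. Let $\varepsilon\leq\varepsilon_0$, and let $S\subset B(0,1)\subset\R^k$ consist of at least $b\varepsilon^{-k}$ points at mutual distances at least $\varepsilon$. Then every polynomial $T$ of degree at most $m$ satisfies
\[
\sup_{B(0,2)}\|D^jT\|\leq C\max_S|T|,\qquad0\leq j\leq m.
\]
\end{lem}

\subsection{Accepting a Patch}

The construction involves positive constants $\Lambda$, $G$, $a$ and $C_1$. They are chosen in that order in the proofs below, with $G$ a large integer. For $1\leq k\leq d$ let
\[
h_k=\max\big\{\sigma^{1/\beta},\,(C_1\log n/n)^{1/k}\big\}.
\]
A scale $h$ is \emph{admissible} for dimension $k$ if $h=2^{-s}h_k$ for an integer $s\geq0$, and $h\geq\max\{\sigma^{1/\beta},n^{-1/k}\}$. There are $O(\log n)$ such scales, and each satisfies $\sigma\leq h^\beta$ and $n^{-\beta}\leq h^\beta$. Our choice of $n_0$ and $\sigma_0$ makes them smaller than any given constant.

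Consider the compact set of pairs $(O,\pi)$ in which $O$ is orthogonal and $\pi:\R^k\to\R^{D-k}$ is a polynomial of degree at most $m$, with $\pi(0)=0$, $D\pi(0)=0$ and $\|D^j\pi(0)\|\leq L$ for all $j$. Fix an $n^{-\beta}$-net of this set whose size is polynomial in $n$. Finally let $\lambda=1/(2DG)$ and $W_k=\lambda\{1,\dots,G\}^k$, which is a grid of $G^k$ points in $B(0,\frac14)$.

\begin{dfn}
A \emph{$k$-patch} at $X_i$ of admissible scale $h$ is a surface
\[
\{X_i+O(y,\pi(y)):|y|\leq h\},
\]
specified by a pair $(O,\pi)$ in the net. An observation $X_l$, $l\neq i$, is a \emph{witness} for $w\in W_k$ if its coordinates $(y,z)=O^T(X_l-X_i)$ satisfy
\[
|y-hw|\leq\lambda h/4,\qquad|z-\pi(y)|\leq\Lambda h^\beta.
\]
The patch is \emph{accepted} if every $w\in W_k$ has at least $anh^k$ witnesses.
\end{dfn}

Observations that are not witnesses are simply ignored, so points on other sheets cannot cause a correct patch to be rejected. If $Z_i\in\M^k$, the \emph{Taylor patch} at $X_i$ is the $k$-patch given by the element of the net nearest to $O_{Z_i}$ and the Taylor polynomial of $g_{Z_i}$ at 0 of degree $m$.

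\begin{prop} \label{prop:accept}
Given $(Z_i,\xi_i)$ with $Z_i\in\M^k$, the Taylor patch of admissible scale $h$ is accepted with probability at least $1-G^k\exp(-anh^k/4)$.
\end{prop}

\begin{proof}
Let $p=Z_i$, and suppose that $Z_l=\chi_p(v)$ with $|v-hw|\leq\lambda h/8$. The coordinates $(y,z)$ of $X_l$ are within $2\sigma+n^{-\beta}\leq3h^\beta$ of $(v,g_p(v))$. By Taylor's theorem $|z-\pi(y)|\leq\Lambda h^\beta$, for a constant $\Lambda$ depending only on $D$, $\beta$ and $L$. Since $3h^\beta\leq\lambda h/8$, the point $X_l$ is a witness for $w$.

By Lemma \ref{lem:geom}(a) we can choose $a$, in terms of $G$, so that this happens with probability at least $4ah^k$. The number of such $l$ is then binomial with mean at least $2anh^k$. The result follows from Chernoff's inequality and a union bound over $W_k$.
\end{proof}

Let $E$ be the event that the following hold for every $k\leq d$.
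\begin{enumerate}
\item[(E1)] For every $i$ and every admissible $h$, fewer than $\frac12G^k\max\{1,anh^k\}$ indices $l\neq i$ have both $|X_l-X_i|\leq h$ and $Z_l$ in a component of dimension greater than $k$.
\item[(E2)] For every $i$ with $Z_i\in\M^k$, the Taylor patch of scale $h_k$ is accepted.
\item[(E3)] Every point of $\M^k$ is within intrinsic distance $h_k/4$ of some $Z_i$.
\end{enumerate}

\begin{lem} \label{lem:event}
If $G$ and then $C_1$ are large enough, $P(E)\geq1-Cn^{-A}$.
\end{lem}

The proof is in Appendix \ref{app:event}. We now show that there are no spurious patches. The witnesses may come from several sheets, but one sheet must supply a fixed proportion of them, and this is enough to determine the polynomial.

\begin{prop} \label{prop:sound}
Suppose that $G$ is large enough and that (E1) holds. For every accepted $k$-patch of scale $h$ and every $|y|\leq h$, there is a point $p\in\M^k$ such that, for all $j\leq m$, the $j$-jet of the patch at $y$ is within $Ch^{\beta-j}$ of $J_j(p)$.
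\end{prop}

\begin{proof}
Let the patch be given by $(O,\pi)$ at $X_i$. Each witness has $|y|\leq h/2$ and $|z|\leq Ch^2+\Lambda h^\beta\leq h/2$, so it lies within $h$ of $X_i$. No observation is a witness for two grid points, and each grid point has at least $\max\{1,anh^k\}$ witnesses. By (E1), more than half of the grid points therefore have a witness from a component of dimension at most $k$. Choose one such witness for each of them.

The latent points of the chosen witnesses lie in $\psi^{-1}(B(X_i,2h))$. By Lemma \ref{lem:geom}(b), at least $G^k/(2N)$ of them lie in a single set $\chi_{p'}(B(0,4h))$, where $|\psi(p')-X_i|\leq2h$. Let $S$ be the set of their coordinates in this chart. Witnesses for different grid points are at least $\lambda h/2$ apart, so the points of $S$ are at least $(\lambda h/2-2\sigma)/2\geq\lambda h/8$ apart. If the chart had dimension less than $k$, a comparison of volumes would give $|S|\leq(1+128DG)^{k-1}$, which is false for large $G$. Hence $p'\in\M^k$.

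For $|v|\leq r$ write
\[
(y(v),z(v))=O^T\big(\psi(\chi_{p'}(v))-X_i\big),\qquad F(v)=z(v)-\pi(y(v)).
\]
Then $\|F\|_\beta\leq C$, and $|F|\leq\Lambda h^\beta+C\sigma\leq Ch^\beta$ on $S$. Let $T$ be the Taylor polynomial of $F$ at 0 of degree $m$. We have $\|D^j(F-T)\|\leq Ch^{\beta-j}$ on $B(0,8h)$, and in particular $|T|\leq Ch^\beta$ on $S$. Apply Lemma \ref{lem:remez} to the coordinates of $v\mapsto T(4hv)$, with $\varepsilon=1/(64DG)$ and $b=(64D)^{-k}/(2N)$. Since $b$ does not depend on $G$, the lemma applies once $G$ is large. We obtain
\begin{equation} \label{eq:resid}
\|D^jF(v)\|\leq Ch^{\beta-j},\qquad|v|\leq8h,\quad0\leq j\leq m.
\end{equation}

It remains to show that this sheet lies over the whole patch. By \eqref{eq:resid},
\[
Dz(0)=D\pi(y(0))\,Dy(0)+DF(0)=O(h+h^{\beta-1}).
\]
Since $(Dy(0),Dz(0))$ is an isometric embedding, $|Dy(0)w|\geq\frac34|w|$ for all $w$. Also $\|Dy(v)-Dy(0)\|\leq\|Dg_{p'}(v)\|\leq\frac14$. Given $|y|\leq h$, we have $|y-y(0)|\leq3h$, so the map $v\mapsto v-Dy(0)^{-1}(y(v)-y)$ sends $B(0,8h)$ into itself and has Lipschitz constant $\frac13$. Its fixed point satisfies $y(v)=y$. Take $p=\chi_{p'}(v)$, and apply Lemma \ref{lem:compare} with \eqref{eq:resid}.
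\end{proof}

\subsection{Estimation Without Reach}

Let $\hat J_{k,j}$ be the set of $j$-jets, at all points, of all accepted $k$-patches of scale $h_k$. For $j=0$ this is just the union of the patches. Write $d_H$ for the Hausdorff distance, and
\[
\rho_k=\sigma^{1/\beta}+(\log n/n)^{1/k}.
\]

\begin{thm} \label{thm:est}
For every configuration in $\cP(\beta,L)$, the following holds on $E$, and hence with probability at least $1-Cn^{-A}$. For all $k\leq d$ and $j\leq m$, the set $\hat J_{k,j}$ is empty if $\M^k$ is empty, and otherwise
\[
d_H\big(\hat J_{k,j},\,J_j(\M^k)\big)\leq C\rho_k^{\beta-j}.
\]
Conversely, for $L$ sufficiently large and each $k$ and $j$, every estimator of $J_j(\M^k)$ has error at least $c\rho_k^{\beta-j}$ with probability at least $\frac13$, for some configuration and noise distribution.
\end{thm}

\begin{proof}
Note that $h_k\leq C\rho_k$. By Proposition \ref{prop:sound}, each element of $\hat J_{k,j}$ is within $Ch_k^{\beta-j}$ of $J_j(\M^k)$. In the other direction, let $p\in\M^k$. By (E3) we have $p=\chi_{Z_i}(v)$ for some $i$ and some $|v|\leq h_k/4$, and by (E2) the Taylor patch at $X_i$ is accepted. Form the residual $F$ of Lemma \ref{lem:compare} for this patch and the sheet $\psi\circ\chi_{Z_i}$.

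With the exact frame, the exact Taylor polynomial and no noise, $F$ would be the Taylor remainder of $g_{Z_i}$. Rounding to the net and adding $\xi_i$ change each derivative of $F$ by at most $C(n^{-\beta}+\sigma)$. Hence $\|D^{j'}F(v)\|\leq Ch_k^{\beta-j'}$ for all $j'\leq m$. Since $|y(v)|\leq h_k$, Lemma \ref{lem:compare} gives the upper bound. The lower bound is proved in Appendix \ref{app:estlower}.
\end{proof}

Without noise, these are the rates for a single embedded manifold of positive reach. Intersections and tangencies of any kind therefore cost at most a constant factor.

\section{Clustering} \label{sec:cluster}

We now assume that the configuration belongs to $\cP_q(\beta,L)$. For $p\in\M^k$, let $\Delta(p)$ be the distance from $\psi(p)$ to the images of the other $k$-dimensional components, or $\infty$ if there are none. Define the \emph{margin function} and the \emph{resolution} in dimension $k$ by
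\[
\omega_k(t)=Q\{p\in\M^k:\Delta(p)\leq t\},\qquad t_k=\sigma+n^{-\beta/k}.
\]
The order of contact controls the margin function, as we show in Appendix \ref{app:margin}.

\begin{lem} \label{lem:margin}
For every configuration in $\cP_q(\beta,L)$ we have $\omega_k(t)\leq Ct^{1/q}$ for all $t>0$.
\end{lem}

\subsection{The Algorithm}

The procedure is as follows.
\begin{enumerate}
\item For each $k\leq d$, let $\cV_k$ be the set of $q$-jets at $y=0$ of all accepted $k$-patches, of all admissible scales.
\item Link two elements of $\cV_k$ if they are less than $1/(2L)$ apart, and find the connected components of the resulting graph. We call these \emph{classes}.
\item For each $i$, find the smallest dimension $k_i$ of an accepted patch at $X_i$, and then the smallest scale $H_i$ of an accepted $k_i$-patch there. Assign $i$ to the class containing the jet of such a patch, breaking ties by a fixed rule. If there is no accepted patch, put $i$ in a cluster of its own.
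\end{enumerate}
There are polynomially many patches, so this takes polynomially many arithmetic operations. The use of the smallest scale in the last step is what removes the logarithm from the rate.

\begin{thm} \label{thm:upper}
For every configuration in $\cP_q(\beta,L)$ the procedure satisfies
\[
\E\Err\leq C\sum_{k=1}^d\sum_{s=0}^\infty e^{-c2^s}\,\omega_k\big(C2^{s\beta}t_k\big)+CR+Cn^{-A}.
\]
Here $R=0$ if all components have the same dimension, and $R=\sigma+(\log n/n)^{\beta/(d-1)}$ otherwise.
\end{thm}

\begin{proof}
We work on $E$, whose complement contributes $Cn^{-A}$. We first show that the classes correspond to the components of $\M$.

By Proposition \ref{prop:sound}, each element of $\cV_k$ is within $Ch_k^{\beta-q}$ of $J_q(\M^k)$. By Theorem \ref{thm:est}, each element of $J_q(\M^k)$ is within $Ch_k^{\beta-q}$ of a jet of an accepted patch, and hence within $C(h_k^{\beta-q}+h_k)$ of $\cV_k$. Since $q<\beta$, both distances are at most $1/(5L)$. Each element of $\cV_k$ is thus within $1/(5L)$ of the jets of exactly one $k$-dimensional component.

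Elements attached to different components are at least $3/(5L)$ apart, and are not linked. Given two elements attached to the same component, join the corresponding points by a path, and subdivide it so that successive values of $J_q$ differ by less than $1/(10L)$. Replacing the intermediate values by nearby elements of $\cV_k$ gives a chain of links. This proves the correspondence.

Now let $Z_i\in\M^k$. By (E2) we have $k_i\leq k$. By Proposition \ref{prop:sound}, the index $i$ is assigned to the component of a point $p_i\in\M^{k_i}$ with
\[
|\psi(p_i)-\psi(Z_i)|\leq CH_i^\beta.
\]
There are two ways in which this can be the wrong component.

The first is that $k_i=k'<k$. Then $\psi(Z_i)$ is within $t=Ch_{k'}^\beta$ of $\psi(\M^{k'})$. By Lemma \ref{lem:geom}(c), the set of points this close to $\psi(\M^{k'})$ is covered by $Ct^{-k'}$ balls of radius $2t$. By Lemma \ref{lem:geom}(b), the probability that $Z_i\in\M^k$ and $\psi(Z_i)$ lies in one of them is at most $Ct^{k-k'}\leq Ct$. Summing over $k'<k\leq d$ gives the term $CR$.

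The second is that $k_i=k$ and $\Delta(Z_i)\leq CH_i^\beta$. Let $H_i^*$ be the smallest scale at which the Taylor patch at $X_i$ is accepted, so that $H_i\leq H_i^*$. Let $h$ be the smallest admissible scale for dimension $k$; it satisfies $nh^k\geq1$ and $h^\beta\leq2^\beta t_k$. If $H_i^*=2^sh$ with $s\geq1$, then the Taylor patch was rejected at scale $2^{s-1}h$. Proposition \ref{prop:accept} therefore gives
\[
P(H_i^*=2^sh\mid Z_i)\leq Ce^{-c2^s},\qquad s\geq0.
\]
Consequently
\[
P\big(Z_i\in\M^k,\ \Delta(Z_i)\leq C(H_i^*)^\beta,\ E\big)\leq C\sum_{s\geq0}e^{-c2^s}\omega_k\big(C2^{s\beta}t_k\big).
\]
Summing over $k$ and averaging over $i$ completes the proof.
\end{proof}

\subsection{Lower Bounds}

Our lower bound holds near any given configuration. For $u:\R^D\to\R^D$, the \emph{deformation} by $u$ replaces $\psi$ with $(\id+u)\circ\psi$, leaving $\M$ and $Q$ unchanged. All the sheets move together, so their contact is preserved.

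\begin{lem} \label{lem:stable}
There are $\varepsilon_*>0$ and $L'$, depending only on $D$, $\beta$ and $L$, such that every deformation with $\|u\|_\beta\leq\varepsilon_*$ of a configuration in $\cP_q(\beta,L)$ belongs to $\cP_q(\beta,L')$. Its margin functions lie between $\omega_k(t/2)$ and $\omega_k(2t)$.
\end{lem}

The proof is in Appendix \ref{app:margin}. Write $\mathcal U$ for the family of these deformations.

\begin{thm} \label{thm:lower}
Fix a configuration in $\cP_q(\beta,L)$ whose components all have dimension $d$. Every procedure satisfies
\[
\sup_{\mathcal U}\E\Err\geq c\,\omega_d(ct_d),\qquad\sup_{\mathcal U}P(\Err>0)\geq c\min\{1,\,n\,\omega_d(ct_d)\}.
\]
\end{thm}

\begin{proof}
Let $h=n^{-1/d}$ and $\tau=\max\{\sigma,\varepsilon h^\beta\}$, where $\varepsilon\leq\frac18$ is a small constant; then $\tau\geq ct_d$. We may assume that $\omega_d(\tau/4)>0$. Since $K\leq N$, we can number the components so that
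\[
S=\{p\in\M_1:\dist(\psi(p),\psi(\M_2))\leq\tau/4\}
\]
has $Q(S)\geq\omega_d(\tau/4)/N^2$. We construct a prior under which a point from $S$ could equally well have come from $\M_2$.

\emph{The prior.} Suppose first that $\tau=\varepsilon h^\beta$. Divide $\R^D$ into cubes of side $h$, and call the concentric cube of side $h/4$ the core of each. By averaging over translations of the grid, we can arrange that the set $S'$ of points of $S$ with image in a core has $Q(S')\geq4^{-D}Q(S)$. Let $\phi$ be a smooth function supported in $(-\frac12,\frac12)^D$ and equal to 1 on $[-\frac14,\frac14]^D$. Take no noise, and deform by
\[
u(x)=\sum_\alpha\theta_\alpha\,\phi\big((x-x_\alpha)/h\big),
\]
where the $x_\alpha$ are the centres of the cubes and the $\theta_\alpha$ are independent and uniform on $B(0,\tau)$. Then $\|u\|_\beta\leq C\varepsilon\leq\varepsilon_*$. Let $\cA_i$ be the event that $Z_i\in S'$, that the cube $\alpha$ containing $\psi(Z_i)$ contains no other $\psi(Z_l)$, and that $|\theta_\alpha|\leq\tau/4$.

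If instead $\tau=\sigma$, take $u=0$ and let the $\xi_i$ be uniform on $B(0,\tau)$, independently of everything else. Let $\cA_i$ be the event that $Z_i\in S$ and $|\xi_i|\leq\tau/4$.

Each cube has probability at most $Ch^d=C/n$, and $Q(\M_2)\geq c$. So in both cases, for distinct $i,l,l'$,
\begin{equation} \label{eq:mass}
P(\cA_i,\ Z_l\in\M_2,\ Z_{l'}\in\M_2)\geq c\,Q(S).
\end{equation}

\emph{Exchanging a label.} We claim that, for every event $\cH$ determined by the data, by $(Z_l)_{l\neq i}$ and by any randomization used in the procedure,
\begin{equation} \label{eq:swap}
P(\cA_i\cap\cH)\leq C\,P(\{Z_i\in\M_2\}\cap\cH).
\end{equation}
We give the argument for the first prior; for the second it is the same, with $\xi_i$ in place of $\theta_\alpha$ and no reference to cubes. Condition on $(Z_l,X_l)_{l\neq i}$. Then $Z_i$ still has distribution $Q$, and the $\theta_\alpha$ of cubes containing no $\psi(Z_l)$, $l\neq i$, are still uniform and independent of $Z_i$. Call these cubes free, and let $V$ be the volume of $B(0,\tau)$.

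On $\cA_i$ we have $X_i=\psi(Z_i)+\theta_\alpha$. By Lemma \ref{lem:geom}(b), the sub-probability distribution of $X_i$ on this event has density at most $C\tau^d/V$. It is supported on points $x$ within $\tau/4$ of some $\psi(p)$, where $p\in S'$ and the cube of $\psi(p)$ is free. For such an $x$, take $p'\in\M_2$ with $|\psi(p')-\psi(p)|\leq\tau/4$. The intrinsic ball of radius $\tau/2$ about $p'$ has probability at least $c\tau^d$. Its image lies within $\tau$ of $x$ and, since $\tau\leq h/8$, in the part of the same cube on which $u=\theta_\alpha$. Hence the distribution of $X_i$ on $\{Z_i\in\M_2\}$ has density at least $c\tau^d/V$ at every such $x$. This proves \eqref{eq:swap}.

\emph{The expected error.} Fix $i\neq l$, and let $\cH$ be the event that $Z_l\in\M_2$ and the procedure separates $i$ from $l$. By \eqref{eq:swap} and \eqref{eq:mass}, the probability that the procedure is wrong about whether $i$ and $l$ belong together is at least
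\[
P(\{Z_i\in\M_2\}\cap\cH)+P(\cA_i\cap\{Z_l\in\M_2\}\setminus\cH)\geq c\,P(\cA_i,\ Z_l\in\M_2)\geq c\,Q(S).
\]
Moving one index affects at most $2(n-1)$ ordered pairs, so the procedure is wrong about at most $2n(n-1)\Err$ of them. Thus $\E\Err\geq cQ(S)$.

\emph{Exact recovery.} Let $Y$ count the indices $i$ for which $\cA_i$ occurs and at least two other latent points lie in $\M_2$. Then $\E Y\geq cnQ(S)$ by \eqref{eq:mass}, while $\E Y^2\leq nQ(S)+n^2Q(S)^2$. Hence $P(Y\geq1)\geq c\min\{1,nQ(S)\}$.

Let $\cH_i$ be the event that at least two $Z_l$ with $l\neq i$ lie in $\M_2$, and that the output is the partition which assigns $i$ to $\M_1$ and every other index correctly. On $\{Z_i\in\M_2\}\cap\cH_i$ there are at least three indices from $\M_2$, and $i$ is the only one separated from the rest. These events are therefore disjoint, and each implies $\Err>0$. By \eqref{eq:swap},
\[
P(Y\geq1,\ \Err=0)\leq\sum_iP(\cA_i\cap\cH_i)\leq C\,P(\Err>0).
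\]
So $P(\Err>0)\geq cP(Y\geq1)$. Both bounds hold on average under the prior, and so also for the supremum.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}} \label{sec:proofmain}

Substitute Lemma \ref{lem:margin} into Theorem \ref{thm:upper}. The sum over $s$ converges, and $t_k\leq t_d$, $R\leq Ct_d$ and $n^{-A}\leq t_d$. This gives $\E\Err\leq Ct_d^{1/q}$.

For the lower bound, take the radial graphs of $0$ and $x_1^q$, with $Q$ proportional to volume. They meet only where $x_1=0$. The two functions have different $q$th derivatives there, so the $q$-jets of the two surfaces never coincide. The configuration therefore belongs to $\cP_q(\beta,L)$ for some $L$ depending only on $D$ and $\beta$, and by Lemma \ref{lem:stable} so do its deformations once $L$ is increased. On the unit sphere $\Delta(x)\leq|x_1|^q/2$, so $\omega_d(t)\geq ct^{1/q}$ for $t\leq1$. Now apply Theorem \ref{thm:lower}.

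Finally, let $\sigma=0$. If $\beta>qd$ then $P(\Err>0)\leq n\,\E\Err\leq Cn^{1-\beta/(qd)}\to0$. If $\beta\leq qd$, the second bound of Theorem \ref{thm:lower} gives $\sup P(\Err>0)\geq c$. \qed

\section{Particular Configurations} \label{sec:particular}

\subsection{Local Rates}

The worst case in Theorem \ref{thm:main} involves contact along a whole hypersurface. The same procedure does better when the contact is less extensive, and remains optimal.

\begin{cor}
Fix a configuration in $\cP_q(\beta,L)$ with at least two components, all of dimension $d$. Suppose that $\omega_d(2t)\leq C_2\,\omega_d(t)$ for all $t>0$. Then
\[
\inf\sup_{\mathcal U}\E\Err\;\asymp\;\omega_d(\sigma+n^{-\beta/d}),
\]
where the constants may depend on the configuration.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:upper} to $\cP_q(\beta,L')$, using Lemma \ref{lem:stable}. By the doubling condition the sum over $s$ is at most $C\omega_d(t_d)$. The same condition gives $\omega_d(t)\geq ct^\kappa$ for some $\kappa$ and all $t\leq1$, so the term $n^{-A}$ is absorbed if $A\geq\kappa\beta$. The lower bound follows from Theorem \ref{thm:lower} and doubling.
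\end{proof}

\begin{exm}
Let $d=2$, $\beta>2$ and $\sigma=0$, and take the unit sphere together with the radial graph of $f$. Then $\Delta$ is comparable to $|f|$. The choices $f=x_1^2$, $f=x_1x_2$ and $f=x_1^2+x_2^2$ all have $q=2$. For small $t$ their margin functions are of orders $t^{1/2}$, $t\log(1/t)$ and $t$. The optimal rates are respectively
\[
n^{-\beta/4},\qquad n^{-\beta/2}\log n\qquad\text{and}\qquad n^{-\beta/2}.
\]
\end{exm}

\subsection{Analytic Manifolds}

For analytic manifolds no assumption on the contact is needed.

\begin{cor}
Let $\sigma=0$. There is a single sequence of procedures, depending only on $D$, with the following property. If $\M$ and $\psi$ are real analytic, the components have distinct images, and the density of $Q$ is bounded away from zero and infinity, then $P(\Err=0)\to1$.
\end{cor}

\begin{proof}
Take two components of the same dimension, and suppose that some point of the first has the same jets of all orders as some point of the second. The set of such points in the first component is closed by compactness. It is open by analyticity, so it is the whole component. By symmetry the two images are then equal, which is excluded. The compact sets $\{(p,p'):J_q(p)=J_q(p')\}$ for these two components therefore decrease to the empty set, and one of them is empty. So for all large $q$, the $q$-jets of different components of equal dimension are separated by a distance that does not shrink with $q$.

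By compactness and Cauchy's estimates, $\|D^jg_p\|\leq C^{j+1}j!$ for all $p$ and $j$, on a ball of fixed radius and with $C$ depending on the configuration. Put $d=D-1$, $\beta_q=qD$ and $L_q=\beta_q^{2\beta_q}$. It follows that the configuration belongs to $\cP_q(\beta_q,L_q)$ for all large $q$.

Since $\beta_q>qd$, Theorem \ref{thm:main} gives an increasing sequence $n_q$ such that the procedure for this class has $P(\Err>0)\leq1/q$, uniformly over the class, whenever $n\geq n_q$. Use that procedure for $n_q\leq n<n_{q+1}$.
\end{proof}

\section{Discussion} \label{sec:discuss}

The angle between two manifolds turns out to be only the first of a sequence of quantities that can separate them. Any difference between their jets of order below $\beta$ identifies the clusters. For manifolds of equal dimension, the error is then governed by the mass lying within $\sigma+n^{-\beta/d}$ of another manifold. Estimating the union is easier still, since its rate does not depend on the contact at all.

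Some limitations should be noted. The procedure uses $\beta$, $L$ and $\sigma$, and our constants depend on the ambient dimension. Although the running time is polynomial, its exponent is large, whereas the algorithm of \citet{ab24} runs in nearly linear time; a practical method would need to replace the search over a net with local optimization. We have also not treated manifolds with boundary, and our bounds for an individual configuration match only when its components have equal dimension.

\appendix

\section{Technical Results}

\subsection{Sheets, Jets and Polynomials} \label{app:geom}

\begin{proof}[Proof of Lemma \ref{lem:geom}]
Since $Dg_p(0)=0$ and $\|g_p\|_\beta\leq L$, we can choose $r<1/L$ so that $\|Dg_p\|\leq\frac14$ on $B(0,r)$. The bounds on distances and on $Q$ follow. Along a path starting at $p$, the chart coordinate changes no faster than arc length. A path of length at most $s\leq r$ therefore stays in $\chi_p(B(0,s))$. The intrinsic ball also contains $\chi_p(B(0,s/2))$, which proves (a).

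For (b), take a maximal subset of $\psi^{-1}(B(x,s))$ whose points are at intrinsic distances greater than $r$. The intrinsic balls of radius $r/2$ about these points are disjoint and have probability at least $c$, so their number is bounded. Any point of $\psi^{-1}(B(x,s))$ is within intrinsic distance $r$ of one of them, say $p$, and so equals $\chi_p(v)$ with $|v|\leq r$. Then $|v|\leq|\psi(\chi_p(v))-\psi(p)|\leq2s$. The bound on $Q$ follows from (a), and is trivial for $s>r/2$.

The same packing argument at radius $s$ gives the covering in (c). The bound on $K$ holds because each component has probability at least $c$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
The two positions differ by $|F(v)|\leq\varepsilon$, and the remaining entries of both jets are bounded. We may therefore assume that $j\geq1$ and $\varepsilon\leq\frac14$. Since $Dz=D\gamma\,Dy+DF$, at $v$ we have
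\[
|w|/2\leq|Dy\,w|+|Dz\,w|\leq(1+C_0)|Dy\,w|+|w|/4.
\]
So $Dy(v)$ has a bounded inverse, and near $v$ the surface $\varphi$ is the graph of $\gamma+F\circ y^{-1}$. By the chain rule, the derivatives of $F\circ y^{-1}$ at $y(v)$ of order at most $j$ are bounded by $C\varepsilon$. The result follows because the jet of a graph is a Lipschitz function of its derivatives.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:remez}]
We use the inequality of \citet{bg73}: if $U\subset\R^k$ is a convex body, $U'\subseteq U$ has positive measure and $T$ is a polynomial of degree at most $m$, then
\[
\sup_U|T|\leq\big(4k|U|/|U'|\big)^m\sup_{U'}|T|.
\]
Let $U=B(0,2)$, and let $U'$ be the union of the balls of radius $\varepsilon/2$ about the points of $S$. Their interiors are disjoint, so $|U'|/|U|\geq4^{-k}b$. All norms on the space of these polynomials are equivalent, so $\sup_U\|D^jT\|\leq C\sup_U|T|$ for each $j$. In particular $|T|\leq\max_S|T|+C\varepsilon\sup_U|T|$ on $U'$. Hence
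\[
\sup_U|T|\leq(4^{k+1}k/b)^m\Big(\max_S|T|+C\varepsilon\sup_U|T|\Big),
\]
and for small $\varepsilon$ the last term can be absorbed into the left side.
\end{proof}

\subsection{Proof of Lemma \ref{lem:event}} \label{app:event}

For (E1), fix $i$, $k$ and $h$, and put $\nu=\max\{1,anh^k\}$. Given $X_i$, the number of indices in question is binomial. By Lemma \ref{lem:geom}(b), applied to $B(X_i,2h)$, its mean is at most $Cnh^{k+1}\leq Ch\nu/a$. A binomial variable with mean $\mu$ is at least $t$ with probability at most $(e\mu/t)^t$. The count therefore reaches $G\nu/2$ with probability at most $(C'h)^{G\nu/2}$, where $C'$ depends on $G$ and we may assume that $C'h\leq\frac12$.

If $h\leq n^{-1/(2D)}$, this is at most $Cn^{-G/(4D)}$. Otherwise $\nu\geq a\sqrt n$, and it is at most $2^{-a\sqrt n}$. Take $G\geq4D(A+2)$, and sum over the $O(n\log n)$ choices of $i$, $k$ and $h$.

By Proposition \ref{prop:accept}, (E2) fails with probability at most $nG^dn^{-aC_1/4}$. For (E3), cover $\M^k$ by at most $Ch_k^{-k}\leq Cn$ intrinsic balls of radius $h_k/8$. Each contains no latent point with probability at most $\exp(-cnh_k^k)\leq n^{-cC_1}$. Both contributions are at most $Cn^{-A}$ for large $C_1$. \qed

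\subsection{Margins and Deformations} \label{app:margin}

\begin{proof}[Proof of Lemma \ref{lem:margin}]
Let $s=r/8$. We may assume that $t$ is less than a small constant, and in particular that $t\leq s$. Since $\M^k$ is covered by boundedly many sets $\chi_p(B(0,s))$, it is enough to consider one of them. If $|v|\leq s$ and $\Delta(\chi_p(v))\leq t$, then the nearest point on another $k$-dimensional component has its image in $B(\psi(p),3s)$. By Lemma \ref{lem:geom}(b), it lies in one of at most $N$ sheets $\chi_{p'}(B(0,6s))$ with $|\psi(p')-\psi(p)|\leq3s$. Fix such a sheet, on a $k$-dimensional component that does not contain $p$.

Form the residual $F$ of Lemma \ref{lem:compare} with $\varphi=\psi\circ\chi_p$, $x=\psi(p')$, $O=O_{p'}$ and $\gamma=g_{p'}$. For $|v|\leq2s$ we have $|y(v)|\leq7s<r$, so $F$ is defined on this ball and $\|F\|_\beta\leq C$ there. If $\varphi(v)$ is within $t$ of the image of the sheet, then $|F(v)|\leq2t$. On the other hand, Lemma \ref{lem:compare} and the separation of $q$-jets give
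\[
\max_{j\leq q}\|D^jF(v)\|\geq c\qquad\text{for all }|v|\leq2s.
\]

Because $q<\beta$, these derivatives have a uniform modulus of continuity. We can therefore cover $B(0,s)$ by boundedly many balls inside $B(0,2s)$, on each of which $|\partial_w^jf|\geq c$ for some coordinate $f$ of $F$, some unit vector $w$ and some $j\leq q$. If $j=0$, such a ball contains no point with $|F|\leq2t$.

If $j\geq1$ we use a standard sublevel set argument \citep[see][]{ccw99}. Suppose that $\{|f|\leq2t\}$ meets a chord of the ball in direction $w$ in a set of length $\mu>0$. This set contains $j+1$ points at mutual distances at least $\mu/(2j)$. The divided difference of $f$ at these points is at most $Ct\mu^{-j}$ in absolute value, and equals $\partial_w^jf/j!$ at some point of the chord. Hence $\mu\leq Ct^{1/j}\leq Ct^{1/q}$. Fubini's theorem and Lemma \ref{lem:geom}(a) complete the proof.
\end{proof}

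\begin{proof}[Proof of Lemma \ref{lem:stable}]
For small $\varepsilon_*$, the map $\id+u$ changes distances by a factor between $\frac12$ and 2. This gives the claim about the margin functions, and shows that the density of $Q$ changes by a bounded factor.

Let $\varphi=(\id+u)\circ\psi\circ\chi_p$ on $B(0,r)$. In the coordinates with origin $\varphi(0)$ and frame $O_p$, it equals $(v,g_p(v))+\zeta(v)$, where $\zeta(0)=0$ and $\|\zeta\|_\beta\leq C\varepsilon_*$. The new tangent space is within $C\varepsilon_*$ of the old one, and the derivative of the projection of $\varphi$ onto it is within $\frac12$ of an isometry throughout $B(0,r)$. By the inverse function theorem, the surface is a graph over a ball of radius $c$ in the new tangent space, with $\beta$-norm at most $C$. This is condition (i) of Definition \ref{dfn:model}.

Finally, apply Lemma \ref{lem:compare} in these coordinates with $\gamma=g_p$ and $v=0$. The derivatives of the residual at 0 are at most $C\varepsilon_*$, and the origin has moved by at most $\varepsilon_*$. So $J_q(p)$ moves by at most $C\varepsilon_*$, and for small $\varepsilon_*$ the jets of different components remain $1/(2L)$ apart.
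\end{proof}

\subsection{The Lower Bound in Theorem \ref{thm:est}} \label{app:estlower}

Fix $k$ and $j$. Take a smooth, compact, connected hypersurface in $\R^{k+1}\subseteq\R^D$ that coincides with the plane $x_{k+1}=0$ inside $B(0,3)$, and let $Q$ be uniform on it. Let $\phi$ be a smooth function supported in the unit ball of $\R^k$, with $|\phi|\leq1$, that equals $y_1^j$ near the origin.

A \emph{bump} of width $h$ at $y_0\in B(0,1)$ displaces the plane by $h^\beta\phi((y-y_0)/h)$ in the direction $x_{k+1}$. For small $h$, any collection of disjoint bumps gives a configuration in $\cP(\beta,L)$, provided that $L$ is large. At $y_0$ the derivatives of the bump of order less than $j$ vanish, and that of order $j$ has size at least $h^{\beta-j}$. Its $j$-jet there is therefore at distance at least $ch^{\beta-j}$ from every $j$-jet of the plane.

Suppose first that $\sigma^{1/\beta}\geq(\log n/n)^{1/k}$, and take a single bump of width $h=\sigma^{1/\beta}$. Noise of size at most $\sigma$ can return every point to the plane, so the data have the same distribution as noiseless data with no bump. The two sets of jets are at least $ch^{\beta-j}$ apart, which gives the bound.

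Otherwise take no noise, and let $h=(b\log n/n)^{1/k}$ for a small constant $b$. Put $\kappa=(\beta-m)/2$, and choose sites on a grid of spacing $h^\kappa$ in $B(0,1)$. There are at least $n^{\kappa/2}$ of them. Place a bump at each site independently with probability $\frac12$.

The ball of radius $h$ about a site has probability at most $Ch^k$, so it contains no latent point with probability at least $n^{-2Cb}$. For small $b$, the expected number of empty sites therefore tends to infinity. The indicators that sites are empty are negatively correlated, so by Chebyshev's inequality there is an empty site with probability tending to one.

Condition on the latent points, and on the bumps at all sites other than the first empty one. The two remaining possibilities are equally likely and give the same data. Their sets of jets are at Hausdorff distance at least $\min\{ch^{\beta-j},h^\kappa/2\}\geq ch^{\beta-j}$, because $\kappa<\beta-j$. Any estimator is thus in error by at least half this distance with probability at least $\frac12-o(1)$. \qed

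\end{document}
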